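# Observability of Polynomial Networks in the Presence of Symmetries: An Exact Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** To reconstruct the state of a dynamical network, the sensors must meet every root component of its graph and must break its symmetries. We prove that these two necessary conditions are also sufficient when the nodes obey nonlinear polynomial equations and are coupled linearly. If the first holds, the output determines a generic state exactly up to a finite symmetry group. This is true for every graph and every value of the weights and coefficients. The output also separates the network from any non-isomorphic network of equal or smaller size. We derive a sensor selection algorithm whose result is guaranteed to be sufficient.

## I. Introduction

A system is observable when its state can be recovered from the history of its outputs. For a network, one would like to decide this from the graph rather than from the rank test of [1]. The graphical approach of [2] places a sensor in each root strongly connected component. Shirin, Rios and Sorrentino [3] noted that symmetric networks need more sensors, and gave an algorithm that returns a necessary set. They did not prove that such a set is sufficient.

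Sufficiency is delicate here. Symmetric models have identical nodes and repeated weights, so a theorem about generic parameters does not decide whether a given model is observable.

In this paper we settle the question for scalar polynomial nodes with linear coupling. The class includes networks of logistic (Fisher–KPP) units and of bistable (Nagumo, Schlögl, double-well) units. The proof follows large solutions in complex time. Each node blows up at its own instant, these instants are coordinates on the state space, and each of them leaves a singularity in the output.

## II. Definitions

A *network* $\mathcal N$ is a real system

$$\dot x_i=f_i(x_i)+\sum_{j\ne i}A_{ij}x_j\quad(i=1,\dots,N),\qquad y=Cx. \tag{1}$$

Diagonal terms, such as those of diffusive coupling, are included in $f_i$. A sensor set $\mathcal S$ corresponds to $y=(x_s)_{s\in\mathcal S}$.

**Definition 1.** *Observability.* Two states, possibly of different networks, are *indistinguishable* if their outputs agree for small $t$. Equivalently, all Lie derivatives $L^ky$ agree. A property holds at *generic* states if it holds outside the zero set of a nonzero polynomial. A network is *locally observable* if the Jacobian of $(y,Ly,\dots,L^{N-1}y)$ has rank $N$ at generic states. It is *observable* if a generic state is distinguishable from every other state.

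**Definition 2.** *Inference Diagram.* We draw an edge $j\to i$ when $A_{ij}\neq0$. A node is *measured* if its column of $C$ is nonzero. The graphical condition is

**(G)** every node has a directed path, possibly of length zero, to a measured node.

Equivalently, every root SCC (strongly connected component without outgoing edges) contains a measured node.

**Definition 3.** *Symmetries.* An *isomorphism* $g:\mathcal N\to\tilde{\mathcal N}$ is a map $\tilde x_{\pi(i)}=\alpha_ix_i+\gamma_i$, with $\pi$ a bijection of the nodes and $\alpha_i\ne0$, that sends solutions to solutions and preserves the output. In particular,

$$\alpha_iA_{ij}=\tilde A_{\pi(i)\pi(j)}\alpha_j,\qquad C_{rj}=\tilde C_{r\pi(j)}\alpha_j. \tag{2}$$

The isomorphisms of $\mathcal N$ with itself form its *symmetry group* $\Gamma_C$.

## III. The Graphical Approach and Its Limits

The closest earlier results are the following.

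R1) Condition (G) is necessary [2]. So is breaking the graph automorphisms [3]; see [4] for the linear version. The effect of symmetry on small nonlinear motifs is quantified in [5].

R2) For linear nodes, breaking all automorphisms is not sufficient, as shown in the dual setting of controllability in [6].

R3) Sufficiency theorems are known for generic vector fields on a given graph [7], [8]. Related results for generic fields with symmetry constraints appear in [9]. They do not decide a prescribed equation. Symbolic algorithms [10], [11] do, but for one model at a time.

R4) Uniqueness of the network itself has been proved when inputs can be varied, for sigmoidal networks under nondegeneracy conditions [12], [13] and for fully excited acyclic networks [14].

Reading a network from the complex singularities of its output is an idea of Fefferman [12], who applied it to feed-forward maps. The local expansions in Lemma 1 below are of the classical psi-series type [15].

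*Assumption.* Each $f_i$ is a polynomial of degree $d_i\ge2$. The degrees may differ, and the coefficients, $A$ and $C$ are arbitrary.

Under this assumption $\Gamma_C$ is finite. Indeed, given $\pi$, the two highest coefficients of the $f_i$ determine $\alpha_i^{d_i-1}$ and then $\gamma_i$.

## IV. Symmetries and Observability

Consider first two identical nodes feeding a sensor:

$$\dot x_1=x_1^2+x_2+x_3,\qquad \dot x_2=x_2^2,\qquad \dot x_3=x_3^2,\qquad y=x_1.$$

The output gives $u=\dot y-y^2=x_2+x_3$ and $\dot u=x_2^2+x_3^2$. The rank is full when $x_2\ne x_3$, and only the labels 2 and 3 remain unknown. Our main result says that every network (1) behaves in this way.

**Theorem 1.** *Let $\mathcal N$ satisfy (G).*

*(a) $\mathcal N$ is locally observable.*

*(b) Let $\tilde{\mathcal N}$ be any network satisfying the Assumption, with $\tilde N\le N$ nodes and the same number of outputs. For generic $x$, the states of $\tilde{\mathcal N}$ indistinguishable from $x$ are exactly the points $g(x)$, where $g:\mathcal N\to\tilde{\mathcal N}$ is an isomorphism.*

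**Corollary 1.** *A network is locally observable if and only if (G) holds. It is observable if and only if (G) holds and $\Gamma_C$ is trivial. Under (G), exactly $|\Gamma_C|$ states share the output of a generic state, and every $\Gamma_C$-invariant rational function of $x$ is a rational function of $y,\dot y,\dots,y^{(N)}$.*

**Corollary 2.** *Let $\mathcal N$ satisfy (G), and fix a countable family of networks, for example all those with rational coefficients. For almost every initial state of $\mathcal N$, any member of the family with at most $N$ nodes that can reproduce the output is isomorphic to $\mathcal N$.*

The following examples explain the hypotheses. In each, $y=x_1$.

1. *Permutations are not enough.* Let all $f_i$ equal one odd polynomial, and let the only coupling term be $x_2-x_3$ in the equation of node 1. No nontrivial permutation commutes with $A$, yet $(x_2,x_3)\mapsto(-x_3,-x_2)$ belongs to $\Gamma_C$.
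2. *Linear nodes cannot be allowed.* If $\dot x_2=-x_2$ and $\dot x_3=-x_3$ feed node 1 linearly, only one combination of them is seen, and (a) fails.
3. *Arbitrary coupling cannot be allowed.* The example of [3] is $\dot x_1=-kx_1x_2x_3$, $\dot x_2=-kx_1x_2$, $\dot x_3=-kx_1x_3$, and has rank 2. The rank loss comes from the continuous symmetry $(x_2,x_3)\mapsto(\lambda x_2,x_3/\lambda)$, not from the exchange of the nodes.

## V. Proof of the Main Result

In this section states and time are complex.

### A. Blow-up times as coordinates

Put $\beta_k=1/(d_k-1)\in(0,1]$. A complex affine change of each $x_k$ gives the *normal form*

$$f_k(u)=-\beta_ku^{d_k}+\sum_{n\le d_k-2}b_{kn}u^n .$$

The diagram is unchanged. The output becomes a linear function, again written $Cx$, plus a constant.

Let $\epsilon=\delta^m$, where $m$ is any common multiple of the $d_k-1$, and let $\partial=d/d\tau$. The function $X(\tau)=x(\epsilon\tau)$ satisfies

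$$\partial X_k=\epsilon f_k(X_k)+\epsilon\sum_jA_{kj}X_j, \tag{3}$$

and $\xi_k=\epsilon^{\beta_k}X_k$ satisfies

$$\partial\xi_k=-\beta_k\xi_k^{d_k}+\sum_nb_{kn}\epsilon^{(d_k-n)\beta_k}\xi_k^n+\sum_jA_{kj}\epsilon^{1+\beta_k-\beta_j}\xi_j. \tag{4}$$

Every power of $\epsilon$ in (4) is a positive integer power of $\delta$. At $\delta=0$ the nodes decouple. Their nonzero solutions are the branches of $z_k^{-\beta_k}$, where $z_k=\tau-a_k$.

Fix $a^0\in\mathbb C^N$ with nonzero entries of distinct arguments, and fix the branches at $\tau=0$. For $a$ near $a^0$, functions are continued along the segments $[0,a_j)$ and then into the sectors

$$\Sigma_j=\{0<|z_j|<r,\ |\arg z_j-\arg(-a_j^0)|<3\pi\}$$

on the Riemann surface of $\log z_j$.

**Lemma 1.** *For small $r$ and a small connected neighborhood $U$ of $(a^0,0)$, Eq. (4) has solutions $\xi(\tau;a,\delta)$, defined near these segments and on these sectors and holomorphic in $(a,\delta)\in U$, such that:*

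*(i) $\xi_k(\tau;a,0)=z_k^{-\beta_k}$;*

*(ii) on $\Sigma_j$, uniformly in $U$, $\xi_j=z_j^{-\beta_j}+O(|z_j|^{\beta_j/2})$, and $\xi_k=O(|\log z_j|)$ for $k\ne j$;*

*(iii) the map $(a,\delta)\mapsto(\xi(0;a,\delta),\delta)$ is biholomorphic onto its image.*

*Proof.* Fix $j$ and write $z=z_j$, $\beta=\beta_j$. Let $\ell=z^{1-\beta}/(1-\beta)$ if $\beta<1$, and $\ell=\log z$ if $\beta=1$. Let $B_k$ be the coefficient of $\xi_j$ in the $k$th equation of (4). Substitute

$$\xi_j=z^{-\beta}+\psi_j,\qquad \xi_k=w_k+B_k\ell+\psi_k\quad(k\ne j),$$

with constants $w_k$ near $(a_j^0-a_k^0)^{-\beta_k}$. The system becomes

$$\partial\psi_j+(1+\beta)\psi_j/z=G_j,\qquad \partial\psi_k=G_k.$$

The $G$'s are polynomials in $\psi,w,\delta,\ell,z^{-\beta}$, of degree at most $d_j-2$ in $z^{-\beta}$. Since $(d_j-2)\beta=1-\beta$, they and their $\psi$-derivatives are $O(|z|^{\beta/2-1})$ for $|\psi|\le1$. Hence, for small $r$, the equations

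$$\psi_j=z^{-1-\beta}\int_0^z\zeta^{1+\beta}G_j\,d\zeta,\qquad \psi_k=\int_0^zG_k\,d\zeta,$$

with integrals along rays, define a contraction on the unit ball of bounded holomorphic functions on $\Sigma_j$. Its fixed point is $O(|z|^{\beta/2})$ and is holomorphic in $(w,\delta)$.

Continue this solution back to $\tau=0$. At $\delta=0$ we get $\xi_j(0)=(-a_j)^{-\beta}$ and $\xi_k(0)=(w_k^{1-d_k}-a_j)^{-\beta_k}$, which is locally invertible in $(a_j,w)$. So every solution with $(\xi(0),\delta)$ near the base point has this form, and $a_j$ is a holomorphic function of $(\xi(0),\delta)$.

Do this for each $j$. At $\delta=0$ we have $a_j=-\xi_j(0)^{1-d_j}$, so the inverse function theorem makes $(a,\delta)$ a coordinate system. ∎

We expand $X_k=\sum_{\nu\ge-\beta_k}\epsilon^\nu X_{k,\nu}$ and call $\nu\in m^{-1}\mathbb Z$ the *order*. By (ii) and Cauchy's estimates, $X_{k,\nu}$ is bounded at $a_k$ whenever $\nu>-\beta_k$.

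### B. Paths do not cancel

The linearized equation of node $k$ at $\delta=0$ has the operator $D_k=\partial+(1+\beta_k)/z_k$. Its kernel is spanned by $z_k^{-1-\beta_k}$. So if $h=O(|z_k|^{-1})$, the only solution of $D_k\theta=h$ bounded at $a_k$ is

$$T_kh=z_k^{-1-\beta_k}\int_{a_k}^\tau z_k^{1+\beta_k}h\,d\tau .$$

If $h$ is holomorphic at a point $a_l$, so is $T_kh$. This includes the case $l=k$.

Fix a row $c$ of $C$. Let $n(k)\le\infty$ be the distance from $k$ to the support of $c$, and call a path realizing it a *geodesic*. For a geodesic $p=(k,\dots,s)$, put $T_p=T_s\cdots T_k$. Let $W_p\neq0$ be $c_s$ times the product of the edge weights of $p$. Define

$$P_k=\sum_{p\text{ geodesic from }k}W_pT_p .$$

**Lemma 2.** *Let $K\ne\emptyset$ be a set of nodes with the same finite $n(k)=n$, and let $\rho_k$, $k\in K$, be nonzero constants.*

*(a) Let $l$ be a node and $0<\mu\le1$, with $l\notin K$ if $\mu=1$. Then $\sum_K\rho_kP_kz_l^{-\mu}$ is multivalued around $a_l$, for all $a$ outside a proper algebraic set.*

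*(b) $\sum_K\rho_kP_k1$ is a nonconstant polynomial in $z_1,\dots,z_N$.*

*Proof.* (a) Put $z=z_l$ and work modulo germs holomorphic at $a_l$. Let $e_0=z^{-\mu}$ and let $e_{q+1}$ be a primitive of $e_q$. For $q\geq1$, $e_q$ is a nonzero multiple of $z^{q-\mu}$ if $\mu<1$, and of $z^{q-1}\log z$ if $\mu=1$. We have $ze_q=(q+1-\mu)e_{q+1}$. Each $T_i$ maps series in the $e_q$ to such series without an $e_0$ term, and a nonzero series of the latter kind is multivalued.

For $i\ne l$, put $\kappa_i=1/(a_l-a_i)$. Then $D_i=\partial+\lambda_i$ with $\lambda_i=(1+\beta_i)\kappa_i/(1+\kappa_iz)$. Thus $T_i$ acts as $(1+\partial^{-1}\lambda_i)^{-1}\partial^{-1}$, and

$$T_ie_q=e_{q+1}-(1+\beta_i)\kappa_ie_{q+2}+O(\kappa_i^2),$$

where every coefficient is a polynomial in $\kappa_i$ alone. For $i=l$, direct integration gives

$$T_le_q=\frac{q+1-\mu}{q+2-\mu+\beta_l}\,e_{q+1}.$$

This factor vanishes only when $q=0$ and $\mu=1$, which the hypothesis excludes.

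A geodesic from $K$ has one node at each distance $n,\dots,0$. It is therefore determined by the set $Q$ of its nodes other than $l$. Choose one with $Q$ largest. The monomial $\prod_{i\in Q}\kappa_i$ cannot occur in the term of any other geodesic. In the chosen term, its coefficient is a nonzero multiple of a single $e_q$. So the coefficient of this $e_q$ in the whole sum is a nonzero polynomial in the independent variables $\kappa_i$.

(b) For a polynomial $h(z_1,\dots,z_N)$,

$$T_kh=z_k\int_0^1u^{1+\beta_k}\,h\big(z_1-(1-u)z_k,\dots,z_N-(1-u)z_k\big)\,du .$$

This is a polynomial in $z_k$ and the variables of $h$. If $h$ does not involve $z_k$, it equals $z_kh/(2+\beta_k)+O(z_k^2)$. Hence $\prod_{i\in p}z_i$ occurs in $T_p1$, and it occurs in the term of no other geodesic. ∎

### C. Every blow-up reaches the output

**Lemma 3.** *For any network there is a proper algebraic set $E\subset\mathbb C^N$ such that the following hold for $a\notin E$, every row $c$ and every node $j$.*

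*(a) The lowest order at which a coefficient of $cX$ is singular at $a_j$ is $n(j)-\beta_j$. There is no such order if $n(j)=\infty$.*

*(b) If $n(j)<\infty$, then $cX$ itself is singular at $a_j$ for all sufficiently small $\delta\neq0$.*

*The singularities in (b) are also present for all $(a,\delta)$ in a dense open set $U^*\subset U\cap\{\delta\ne0\}$.*

*Proof.* For $\nu>-\beta_k$, Eq. (3) gives

$$D_kX_{k,\nu}=\sum_iA_{ki}X_{i,\nu-1}+(\text{a polynomial in lower-order coefficients of }X_k).$$

For $k\ne j$, both $D_k$ and the leading coefficient of $X_k$ are regular at $a_j$. Induction on $\nu$ shows that $X_{k,\nu}$ is holomorphic at $a_j$ for $\nu<\operatorname{dist}(j,k)-\beta_j$.

Let $\theta_k$ be the coefficient of order $\operatorname{dist}(j,k)-\beta_j$. Then $\theta_j=z_j^{-\beta_j}$. For $k\neq j$ we have $\theta_k=T_k\sum_iA_{ki}\theta_i$ modulo holomorphic germs, where $i$ runs over the nodes one step closer to $j$. So the coefficients of $cX$ below order $n(j)-\beta_j$ are holomorphic at $a_j$.

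If $n(j)=0$, the coefficient of order $-\beta_j$ has singular part $c_jz_j^{-\beta_j}$, and $cX$ is unbounded by Lemma 1(ii).

If $0<n(j)<\infty$, the coefficient of order $n(j)-\beta_j$ has the singular part of

$$\sum_{k:\ n(k)=n(j)-1}A_{kj}P_kz_j^{-\beta_j}.$$

This is multivalued for generic $a$ by Lemma 2(a). Hence, at a suitable fixed $z_j$, the change of $cX$ after one turn around $a_j$ is a nonzero Laurent series in $\delta$, holomorphic in $a$. It is nonzero for small $\delta\ne0$, and on a dense open subset of $U$. ∎

**Lemma 4.** *Assume (G) and let $(a,\delta)\in U^*$. Let $\tilde X(\tau;\tilde a,\delta)$ be given by Lemma 1 for an $N$-node network and the same $a^0$. If the outputs agree and $a,\tilde a$ are close enough to $a^0$, then $\tilde a=a$.*

*Proof.* By continuation, the outputs agree near a fixed point $\tau_j\in[0,a_j^0)$ lying well inside both sectors. Suppose $\tilde a_j\ne a_j$. Move $\tau_j$ slightly so that the closed segment $[\tau_j,a_j]$ misses $\tilde a_j$. Then $\tilde X$ is holomorphic along it, so the output is holomorphic at $a_j$. This contradicts Lemma 3. ∎

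*Proof of Theorem 1(a).* Over $\mathbb C(x)$, the span of the differentials of $y,\dots,L^ky$ stops growing as soon as one step adds nothing. Its final dimension $\varrho$ is therefore attained for $k=N-1$. If $\varrho<N$, the constant rank theorem puts a curve of indistinguishable states through every generic state. But for a suitable fixed $\delta$, Lemmas 1(iii) and 4 give an open set of pairwise distinguishable states. Hence $\varrho=N$. ∎

### D. Proof of Theorem 1(b)

Put both networks in normal form.

*Step 1: the second state is an algebraic function of the first.* The indistinguishable pairs $(x,\tilde x)$ form an algebraic set $Z$. This set, and hence each of its irreducible components, is invariant under the joint local flow. Let $Z_0$ be a component whose projection to the $x$-space is dense. The other components lie over a proper algebraic set, so it suffices to show that $Z_0$ is the graph of an isomorphism.

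By part (a), a generic point of $Z_0$ is isolated in its fiber over $\tilde x$. Thus $N\le\dim Z_0\le\tilde N\le N$. So $\tilde N=N$, and $Z_0$ is the graph of a multivalued algebraic map $\Phi$. Its local branches send solutions to solutions.

Substitute $x_k=\epsilon^{-\beta_k}\xi_k$ in $\Phi$. A nonzero polynomial in $(\xi,\delta)$ is a power of $\delta$ times a unit near $(\xi^0,0)$, for generic $\xi^0$. So near such a point the poles and branching of $\Phi$ lie in $\delta=0$. After enlarging $m$, Puiseux's theorem gives a branch that is meromorphic there, with poles only on $\delta=0$. We also make $m$ divisible by all $\tilde d_k-1$.

Choose $a^0\notin E$ so that $\xi(0;a^0,0)$ is such a point $\xi^0$. Then $\tilde X=\Phi(X)$ solves (3) for $\tilde{\mathcal N}$. It is a Laurent series in $\delta$ with coefficients holomorphic in $(\tau,a)$ near $(0,a^0)$.

*Step 2: the second solution is not too large.* Let $-\sigma_k$ be the lowest order present in $\tilde X_k$. Suppose that $\sigma_k-\tilde\beta_k$ has a positive maximum, attained at $k$. In the $k$th equation of (3), the term in $\epsilon\tilde X_k^{\tilde d_k}$ has pole order $\tilde d_k\sigma_k-1>\sigma_k$. The other terms of $\epsilon\tilde f_k$ have smaller pole order. The derivative has pole order at most $\sigma_k$, and the coupling terms have pole order $\sigma_j-1\le\sigma_k-\tilde\beta_k$. Nothing can cancel the leading term, a contradiction.

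Hence each $\tilde\xi_k=\epsilon^{\tilde\beta_k}\tilde X_k$ is holomorphic at $\delta=0$.

*Step 3: matching the nodes.* At $(a,\delta)=(a^0,0)$, each $\tilde\xi_k$ solves the decoupled equation. It is zero or has exactly one singular point. Suppose that none of these points is $a_j^0$. By continuous dependence, for $a=a^0$ and small $\delta$, $\tilde\xi$ is then holomorphic along a path close to $[0,a_j^0]$ and on a disc around $a_j^0$. This contradicts Lemma 3(b).

There are $N$ points $a^0_j$ and $N$ nodes, so we may relabel $\tilde{\mathcal N}$ to make $\tilde\xi_k$ singular at $a_k^0$. Multiplying $\tilde x_k$ by a $(\tilde d_k-1)$th root of unity preserves the normal form and selects the branch used in Lemma 1. By Lemma 1(iii), $\tilde X$ is one of the solutions of that lemma, with $\tilde a$ holomorphic in $(a,\delta)$. After shrinking $U$, Lemma 4 gives $\tilde a=a$ on $U^*$, hence on $U$.

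For each $j$, take a row with $n(j)<\infty$. Lemma 3(a), applied to both networks, gives $n(j)-\beta_j=\tilde n(j)-\tilde\beta_j$. Both $\beta_j$ and $\tilde\beta_j$ lie in $(0,1]$, so $\tilde d_j=d_j$. Letting $\tau\to a_j$ in the outputs and using Lemma 1(ii) gives $\tilde C=C$. Therefore, with $\eta=\tilde X-X$,

$$C\eta\ \text{ is a constant, independent of }(\tau,a,\delta). \tag{5}$$

*Step 4: matching the coefficients.* Subtracting the two systems (3) gives

$$(D_k+O(\delta))\,\eta_k=\epsilon\sum_jA_{kj}\eta_j+\epsilon R_k, \tag{6}$$

where $O(\delta)$ denotes multiplication by a series of positive order, and

$$R_k=(\tilde f_k-f_k)(\tilde X_k)+\sum_j(\tilde A_{kj}-A_{kj})\tilde X_j .$$

Call $k$ *defective* if its equations in the two networks differ. In that case $R_k=\epsilon^{-\mu_k}(\hat R_k+O(\delta))$ with $0\le\mu_k\le1$, and there are two possibilities:

- If $\mu_k=0$, then $\hat R_k$ is a nonzero constant.
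- If $\mu_k>0$, then $\hat R_k=\sum_l\rho_{kl}z_l^{-\mu_k}$, with constants $\rho_{kl}$ not all zero. When $\mu_k=1$ we have $\rho_{kk}=0$, because $\deg(\tilde f_k-f_k)\le d_k-2$.

These constants are differences of network coefficients, so they do not depend on $a$.

Every coefficient of $\eta_i$ is bounded at $a_i$. So if $\eta_i$ has no term of order below $\nu$, Eq. (6) gives

$$\eta_{i,\nu}=T_i\Big(\sum_jA_{ij}\eta_{j,\nu-1}+R_{i,\nu-1}\Big). \tag{7}$$

By induction on the order, $\eta_i$ has no term below $\min_k(\operatorname{dist}(k,i)+1-\mu_k)$, where $k$ runs over the defective nodes. Its coefficient at that order is obtained by iterating (7) along the shortest paths from the minimizing nodes.

Suppose a defective node exists. By (G) it reaches the support of some row $c$. Let $\nu$ be the minimum of $n(k)+1-\mu_k$ over defective nodes, and let $K$ be the set of minimizers. The coefficient of order $\nu$ in $c\eta$ is

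$$F=\sum_{k\in K}P_k\hat R_k .$$

If $\mu_k=0$ for all $k\in K$, these nodes have the same $n(k)$. Then $F$ is nonconstant by Lemma 2(b).

Otherwise, the nodes of $K$ with $\mu_k>0$ share both $n(k)$ and $\mu_k=\mu$. Choose $l$ with $\rho_{kl}\ne0$ for one of them. The terms of $F$ that come from constants, or from $z_i^{-\mu}$ with $i\ne l$, are holomorphic at $a_l$. The sum of the remaining terms is multivalued for generic $a$, by Lemma 2(a).

Both cases contradict (5). So no node is defective, and (7) gives $\eta=0$. In the original coordinates, $\Phi$ agrees on an open set with a complex isomorphism $g$. By irreducibility, $Z_0$ is the graph of $g$.

*Step 5: the isomorphism is real.* By (2), $\alpha_j$ is real at measured nodes, and then at all nodes by (G). Comparing the coefficients of $x_i^{d_i}$ and $x_i^{d_i-1}$ shows that $\gamma_i$ is real. Conversely, every isomorphism produces indistinguishable states. ∎

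### E. Proof of the corollaries

If (G) fails, some node never affects $y$. If (G) holds, apply Theorem 1 with $\tilde{\mathcal N}=\mathcal N$. Distinct affine maps differ at generic points, which gives the two criteria and the count $|\Gamma_C|$.

Let $\mathcal K_n\subset\mathbb R(x)$ be the field generated by the components of $y,\dots,L^ny$. By Theorem 1(a), each component of $L^Ny$ is algebraic over $\mathcal K_{N-1}$. Applying $L$ to its minimal equation shows that $\mathcal K_N$ is closed under $L$.

The degree $[\mathbb R(x):\mathcal K_N]$ is therefore the number of complex states indistinguishable from a generic one. By Section V-D this number is $|\Gamma_C|$. The field of invariants of $\Gamma_C$ contains $\mathcal K_N$ and has the same index, so the two fields coincide. This proves Corollary 1.

Corollary 2 follows from Theorem 1(b), since a countable union of proper algebraic sets has measure zero. ∎

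## VI. Algorithm to Determine a Minimal Set of Sufficient Sensor Nodes

We now take identical nodes and weights $A_{ij}\ge0$. The coupling is either direct, $f_i=f$, or diffusive, $f_i(u)=f(u)-u\sum_jA_{ij}$. A set of nodes is *determining* if only the identity automorphism of the weighted graph fixes each of them.

**Corollary 3.** *For every polynomial $f$ of degree at least two, $\mathcal S$ makes such a network observable if and only if it meets every root SCC and is determining.*

*Proof.* Assume (G) and take a symmetry. At each sensor, $\pi(s)=s$ and $\alpha_s=1$. By (2), all $\alpha_i$ are positive. The leading coefficients give $\alpha_i^{d-1}=1$, so $\alpha_i=1$ and $\pi$ is an automorphism. Then $f_{\pi(i)}=f_i$, and the next coefficient gives $\gamma_i=0$. Conversely, every automorphism fixing the sensors is a symmetry. Now apply Corollary 1. ∎

Sensor selection is thus a purely graphical problem, to which we can apply Blaha's greedy rule for permutation groups [16]:

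1. Put one node of each root SCC in $\mathcal S$.
2. While the group $H$ of automorphisms fixing $\mathcal S$ pointwise is nontrivial, add a node from a largest orbit of $H$.
3. Go through $\mathcal S$ once, deleting each node whose removal preserves both conditions of Corollary 3.

Step 1 already gives local observability. The final set gives observability, and none of its proper subsets does.

If $N\ge2$ and the smallest sufficient set has $b$ nodes, then $|\mathcal S|\le b\,(2+\ln\log_2N)+1$. The argument is Blaha's. Step 1 uses at most $b$ nodes. Since some $b$ nodes are determining, $|H|\le N^b$ and $H$ always has an orbit of size at least $|H|^{1/b}$. Each addition therefore multiplies $\log_2|H|$ by at most $1-1/b$. After $\lceil b\ln\log_2N\rceil$ additions we have $|H|\le2^b$, and at most $b$ more are needed.

As a first example, take the 17-node network of [3], with dynamics as above. The symmetries listed there generate a group of order $2^4\cdot4!\cdot2=768$. The root node alone determines a generic state up to exactly 768 alternatives, and the six sensors selected in [3] are sufficient.

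As a second example, take the $n$-dimensional hypercube. With identical linear nodes, it needs at least $\binom n{\lfloor n/2\rfloor}$ sensors, its largest eigenvalue multiplicity. Its smallest determining sets have $\lceil\log_2n\rceil+1$ nodes [17]. By Corollary 3, this is the exact number of sensors for every nonlinear polynomial $f$. For $n=10$, five sensors replace at least 252.

## VII. Conclusions

For nonlinear polynomial nodes with linear coupling, the only obstructions to observability are an unmeasured root component and an unbroken symmetry. The first lowers the rank. The second leaves the generic rank full and causes a finite ambiguity of known size. There are no exceptional weights or coefficients.

The results concern exact outputs and generic states. Special trajectories, such as synchronized ones, may be harder to observe, and we give no estimate of the sensitivity to noise. The proof does not cover nodes with several variables or nonlinear coupling.

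## References

[1] R. Hermann and A. J. Krener, "Nonlinear controllability and observability," *IEEE Trans. Automat. Control*, vol. 22, 1977.

[2] Y.-Y. Liu, J.-J. Slotine, and A.-L. Barabási, "Observability of complex systems," *Proc. Natl. Acad. Sci. USA*, vol. 110, 2013.

[3] A. Shirin, D. F. Rios, and F. Sorrentino, "Observability of nonlinear complex networks in the presence of symmetries: A graphical approach," arXiv:1308.5261.

[4] A. Chapman and M. Mesbahi, "On symmetry and controllability of multi-agent systems," *Proc. IEEE Conf. Decision and Control*, 2014.

[5] A. J. Whalen, S. N. Brennan, T. D. Sauer, and S. J. Schiff, "Observability and controllability of nonlinear networks: The role of symmetry," *Phys. Rev. X*, vol. 5, 2015.

[6] C. O. Aguilar and B. Gharesifard, "Almost equitable partitions and new necessary conditions for network controllability," *Automatica*, vol. 80, 2017.

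[7] R. Joly, "Observation and inverse problems in coupled cell networks," *Nonlinearity*, vol. 25, 2012.

[8] M. T. Angulo, A. Aparicio, and C. H. Moog, "Structural accessibility and structural observability of nonlinear networked systems," arXiv:1812.04961.

[9] R. Joly and M. Percie du Sert, "Generic balanced synchrony patterns in network dynamics," preprint, 2025.

[10] A. Sedoglavic, "A probabilistic algorithm to test local algebraic observability in polynomial time," *J. Symbolic Comput.*, vol. 33, 2002.

[11] A. Demin, G. Pogudin, and C. Rackauckas, "Observable functions of rational ODE models and how to find them," arXiv:2609.06134.

[12] C. Fefferman, "Reconstructing a neural net from its output," *Rev. Mat. Iberoamericana*, vol. 10, 1994.

[13] F. Albertini and E. D. Sontag, "For neural networks, function determines form," *Neural Networks*, vol. 6, 1993.

[14] R. Anantharaman, R. Vizuete, J. M. Hendrickx, and A. Mauroy, "Identification of nonlinear acyclic networks in continuous time from nonzero initial conditions and full excitations," arXiv:2603.03943.

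[15] E. Hille, *Ordinary Differential Equations in the Complex Domain*. Wiley, 1976.

[16] K. D. Blaha, "Minimum bases for permutation groups: The greedy approximation," *J. Algorithms*, vol. 13, 1992.

[17] D. L. Boutin, "The determining number of a Cartesian product," *J. Graph Theory*, vol. 61, 2009.
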